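\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\ord}{ord}

\title[Grimm's problem]{Improved bounds in Grimm's problem for consecutive integers and polynomial values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g(n)$ be the largest $k$ for which there are distinct primes $p_1,\dots,p_k$ with $p_i\mid n+i$. In 1975, Ramachandra, Shorey and Tijdeman proved that $g(n)\gg(\log n/\log\log n)^3$. We show that
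\[
g(n)\gg(\log n)^{7/2}(\log\log n)^{-5/2}.
\]
We obtain the same exponent $7/2$ for the consecutive values of any non-constant polynomial with integer coefficients. The proofs combine linear forms in logarithms with a new bound for the number of incidences between a set of integers and a system of residue classes to distinct prime moduli.
\end{abstract}

\maketitle

\section{Introduction}

For a positive integer $n$, let $g(n)$ be the largest integer $k$ for which there are distinct primes $p_1,\dots,p_k$ with
\begin{equation}\label{1.1}
p_i\mid n+i\qquad(i=1,\dots,k).
\end{equation}
In 1969, Grimm \cite{Grimm} conjectured that $g(n)\ge k$ whenever $n+1,\dots,n+k$ are all composite. Erd\H{o}s and Selfridge \cite{ES} observed that this would force the gap following a prime $p$ to be $O((p/\log p)^{1/2})$, which is more than is known under the Riemann Hypothesis. Lower bounds for $g(n)$ were given in these two papers and by Cijsouw and Tijdeman \cite{CT}. In 1975, Ramachandra, Shorey and Tijdeman \cite{RST} used linear forms in logarithms to prove that
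\begin{equation}\label{1.2}
g(n)\gg\Big(\frac{\log n}{\log\log n}\Big)^3 .
\end{equation}
To our knowledge, the exponent $3$ has not been improved since. In the other direction, Laishram and Murty \cite{LM} showed that $g(n)<n^{0.46}$ for large $n$. We refer to their paper for further history.

The exponent $3$ has a combinatorial meaning, which we describe informally. If \eqref{1.1} cannot be satisfied, then by Hall's theorem some $r+1$ of the integers $n+i$ are composed of only $r$ primes. Suppose that these primes all have size about $Q$, and that each of the integers is divisible by about $D=\log n/\log k$ of them. An average prime then divides about $D$ of the integers, so $k\gg DQ$. Two of the integers have few primes in common, and this gives $Q\ge r\gg D^2$. Hence $k\gg D^3$. A larger exponent requires some property of residue classes beyond the number of their elements and the size of their intersections.

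Recently, Chen and Korsky \cite{CK} found such a property in their work on the problem of Erd\H{o}s and Pomerance \cite{EP} about distinct multiples in an interval. They bounded from below the size of a union of arithmetic progressions with distinct differences, by using that a progression contains the midpoints of many pairs of its elements. Three-term relations of this kind were introduced into Kakeya-type problems by Bourgain \cite{Bourgain}; see \cite{GR} for the arithmetic setting. The estimate of Chen and Korsky does not apply to Grimm's problem. There one has only a sparse subset of each progression, and such a subset need not contain any midpoint.

In the present paper we obtain an estimate for arbitrary subsets. A sparse subset of a progression still contains many solutions of equations $(v-u)x=vy-uz$ in which $u,v$ are at most about the reciprocal of its density. We apply the counting argument of Chen and Korsky to each of these equations. In the situation described above this gives $D^5\ll(k/Q)^2r$, and together with $D^2\ll r\le Q$ it leads to $k\gg D^{7/2}$.

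In Theorem \ref{T_Grimm} below we raise the exponent in \eqref{1.2} from $3$ to $7/2$, and in Theorem \ref{T_poly} we extend this to values of polynomials. Theorem \ref{T_inc} is the combinatorial estimate on which both depend. We do not prove Grimm's conjecture itself, which remains open.

\section{Results}

All constants $c_1,c_2,\dots$ are positive and effectively computable. Our main result is the following.

\begin{theorem}\label{T_Grimm}
There is an absolute constant $c_1$ such that for all $n\ge3$,
\begin{equation}\label{2.1}
g(n)\ge c_1\frac{(\log n)^{7/2}}{(\log\log n)^{5/2}} .
\end{equation}
\end{theorem}

In particular, let $k$ be at most the right-hand side of \eqref{2.1}. Then for every finite set of primes $\cP$, at most $|\cP|$ of the integers $n+1,\dots,n+k$ are composed of primes from $\cP$. The theorem also shows that Grimm's conjecture holds for all large $n$ if, for some $\varepsilon>0$, the gap following a prime $p$ is always $O((\log p)^{7/2-\varepsilon})$.

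For polynomial values we lose only a power of $\log\log n$.

\begin{theorem}\label{T_poly}
Let $f\in\Z[X]$ have degree $d\ge1$. There is a constant $c_2$, depending only on $f$, with the following property. If $n\ge3$ and
\begin{equation}\label{2.2}
1\le k\le c_2\frac{(\log n)^{7/2}}{(\log\log n)^{14d}},
\end{equation}
then there are distinct primes $p_1,\dots,p_k$ with $p_i\mid f(n+i)$ for $i=1,\dots,k$.
\end{theorem}

To state the combinatorial estimate, let $k\ge2$ be an integer, let $\cI\subseteq\{1,\dots,k\}$, and let $\cP$ be a finite set of primes. Suppose that an integer $a_p$ is given for each $p\in\cP$. We call $x\in\cI$ and $p\in\cP$ \emph{incident} if $x\equiv a_p\pmod p$, and we denote the number of incident pairs by $Z(\cI,\cP)$.

\begin{theorem}\label{T_inc}
There is an absolute constant $c_3$ such that, for every choice of $k$, $\cI$, $\cP$ and the $a_p$,
\begin{equation}\label{2.3}
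Z(\cI,\cP)\le c_3\Big(\frac{k}{\log k}\Big)^{2/7}\big(|\cI|+|\cP|\big).
\end{equation}
\end{theorem}

The first count in the Introduction corresponds to the exponent $1/3$ in \eqref{2.3}. We do not claim that $2/7$ is best possible. The construction in \cite[Section 5]{CK} shows that the factor in front of $|\cI|+|\cP|$ cannot be replaced by a power of $\log k$.

\section{Notation and auxiliary results}

We write $\omega(m)$ for the number of distinct primes dividing a non-zero integer $m$, and $h(\alpha)$ for the absolute logarithmic height of an algebraic number $\alpha$. For a number field $K$, we write $O_K$ for its ring of integers, $h_K$ for its class number, and $N_K\fa$ for the norm of a non-zero ideal $\fa$ of $O_K$. The constants implied by $\ll$ and $\gg$ are effectively computable, and they are absolute unless stated otherwise.

\subsection{Bipartite graphs}

\begin{lemma}\label{L_Hall}
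Let $A_1,\dots,A_k$ be non-empty finite sets without a system of distinct representatives. Then there is a set $\cI\subseteq\{1,\dots,k\}$ such that $\cP:=\bigcup_{i\in\cI}A_i$ satisfies $|\cI|=|\cP|+1$, and every element of $\cP$ belongs to $A_i$ for at least two indices $i\in\cI$.
\end{lemma}

\begin{proof}
By Hall's theorem \cite{Hall} there is a set $\cI$ with $|\cP|<|\cI|$. Take one that is minimal under inclusion. For each $j\in\cI$ we then have
\[
|\cI|-1\le\Big|\bigcup_{i\in\cI\setminus\{j\}}A_i\Big|\le|\cP|\le|\cI|-1 .
\]
Equality holds throughout, and both assertions follow.
\end{proof}

\begin{lemma}\label{L_degree}
Let $D>0$. A graph with $V\ge1$ vertices and at least $DV$ edges has a non-empty induced subgraph in which every vertex has degree at least $D$.
\end{lemma}

\begin{proof}
Delete vertices of degree less than $D$, one at a time, for as long as possible. If all vertices were deleted, the graph would have fewer than $DV$ edges.
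\end{proof}

\subsection{Three-term relations}

The first lemma produces relations with small coefficients in a sparse set.

\begin{lemma}\label{L_lower}
Let $H$ be a positive integer, $D\ge8$ a real number, and $W$ a subset of $\{0,1,\dots,H-1\}$ with $|W|\ge D$. Put $U:=\lceil 8H/D\rceil$. Then there are at least $D|W|/32$ quadruples of integers $(w,t,u,v)$ with
\[
t\ge1,\qquad 0<u<v<U,\qquad w,\ w+ut,\ w+vt\in W .
\]
\end{lemma}

\begin{proof}
Fix an integer $t$ with $1\le t\le D/8$. Partition the non-negative integers into the blocks
\[
\{s+(mU+j)t:\ 0\le j<U\}\qquad(0\le s<t,\ m\ge0).
\]
The $t$ blocks with a given $m$ fill the interval $[mUt,(m+1)Ut)$. So the number of blocks that meet $W$ is at most
\[
t\Big\lceil\frac{H}{Ut}\Big\rceil\le\frac HU+t\le\frac D4 .
\]
A block containing $b$ elements of $W$ contains $\binom b3\ge b-2$ three-element subsets of $W$. Each of these has the form $\{w,w+ut,w+vt\}$ with $0<u<v<U$. Thus our value of $t$ accounts for at least $|W|-D/2\ge|W|/2$ quadruples. There are $\lfloor D/8\rfloor\ge D/16$ values of $t$, and the lemma follows.
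\end{proof}

Now let $k$, $\cI$, $\cP$ and the $a_p$ be as in Theorem \ref{T_inc}. For integers $0<u<v$, let $T(u,v)$ be the number of solutions of
\begin{equation}\label{relation}
(v-u)x=vy-uz\qquad\text{in }x,y,z\in\cI .
\end{equation}
The proof of the next lemma is the argument that Chen and Korsky \cite[Section 2]{CK} gave for midpoints. Its last step is the count underlying Gallagher's larger sieve \cite{Gallagher}.

\begin{lemma}\label{L_upper}
Suppose that all primes in $\cP$ exceed $k^{1/2}$, and that every element of $\cI$ is incident with at least $D$ of them. Then for $0<u<v\le k^{1/2}$ we have
\[
D\cdot T(u,v)\le|\cI|\big(|\cI|+|\cP|\big).
\]
\end{lemma}

\begin{proof}
For $p\in\cP$, let $T_p$ be the number of solutions of \eqref{relation} with $x\equiv a_p\pmod p$. By assumption, $D\cdot T(u,v)\le\sum_pT_p$.

A solution counted by $T_p$ is determined by $(y,z)$, and it satisfies
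\[
vy-uz\equiv(v-u)a_p\pmod p .
\]
Since $u$ and $v$ are prime to $p$, this congruence says that $z\equiv\varphi_p(y)\pmod p$ for a certain permutation $\varphi_p$ of $\Z/p\Z$. Let $\nu_p(c)$ be the number of elements of $\cI$ in the class $c\in\Z/p\Z$. By the Cauchy--Schwarz inequality,
\[
T_p\le\sum_c\nu_p(c)\nu_p(\varphi_p(c))\le\sum_c\nu_p(c)^2
=\#\{(y,y')\in\cI^2:\ p\mid y-y'\}.
\]
If $y\ne y'$ then $0<|y-y'|<k$, so at most one prime from $\cP$ divides $y-y'$. Summing over $p$, we get $\sum_pT_p\le|\cI||\cP|+|\cI|^2$.
\end{proof}

\subsection{Heights and units}

\begin{lemma}\label{L_units}
Let $K$ be a number field, and fix a fundamental system of units $\varepsilon_1,\dots,\varepsilon_\rho$ of $O_K$. The following hold with implied constants depending only on these data.

{\rm(i)} For every non-zero ideal $\fa$ of $O_K$, the ideal $\fa^{h_K}$ has a generator $\gamma$ with $h(\gamma)\ll1+\log N_K\fa$.

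{\rm(ii)} Every unit $\varepsilon$ of $O_K$ can be written as $\zeta\varepsilon_1^{b_1}\cdots\varepsilon_\rho^{b_\rho}$, where $\zeta$ is a root of unity and $|b_s|\ll h(\varepsilon)$ for all $s$.
\end{lemma}

\begin{proof}
For (i), apply \cite[Lemma 3]{GY}, or its restatement in \cite[Lemma 3.8]{BEG}, to any generator of $\fa^{h_K}$, with $S$ the set of infinite places. Part (ii) holds because the logarithmic embedding maps $\varepsilon_1,\dots,\varepsilon_\rho$ to linearly independent vectors.
\end{proof}

\subsection{Linear forms in logarithms}

We need one estimate for an arbitrary number of logarithms, and one for two rational numbers close to $1$.

\begin{proposition}\label{P_Matveev}
Let $K\subset\C$ be a number field of degree $d$. Let $\alpha_1,\dots,\alpha_t\in K^*$, and let $b_1,\dots,b_t$ be integers of absolute value at most $B$, where $B\ge3$. If $\Lambda:=\alpha_1^{b_1}\cdots\alpha_t^{b_t}-1\ne0$, then
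\[
\log|\Lambda|\ge-c_4\log B\prod_{j=1}^t\max(1,h(\alpha_j)),
\]
where $c_4$ depends only on $t$ and $d$.
\end{proposition}

\begin{proof}
This follows from Matveev \cite[Corollary 2.3]{Matveev}. The passage to the multiplicative form is carried out in \cite[Proposition 3.10]{BEG}.
\end{proof}

\begin{proposition}\label{P_LMN}
Let $\alpha_1,\alpha_2>1$ be multiplicatively independent rational numbers, and let $b_1,b_2$ be positive integers. Let $A_1,A_2$ be real numbers with $\log A_j\ge\max(1,h(\alpha_j))$ for $j=1,2$, and put
\[
E:=1+\min\Big(\frac{\log A_1}{\log\alpha_1},\frac{\log A_2}{\log\alpha_2}\Big),\qquad
B:=\max\Big(E,\ \frac{b_1}{\log A_2}+\frac{b_2}{\log A_1}\Big).
\]
Suppose that $15\le E\le\min(A_1,A_2)^{3/2}$. Then
\[
\log|b_1\log\alpha_1-b_2\log\alpha_2|\ge-c_5\log A_1\log A_2\,\frac{(\log B)^2}{(\log E)^3},
\]
where $c_5\ge1$ is absolute.
\end{proposition}

\begin{proof}
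This is a weaker form of the rational case of Laurent, Mignotte and Nesterenko \cite[Corollaire 3]{LMN}.
\end{proof}

\section{Proof of Theorem \ref{T_inc}}

Since $Z(\cI,\cP)\le k|\cP|$, we may assume that $k\ge16$. We first treat primes in a dyadic interval.

\begin{lemma}\label{L_dyadic}
Let $k^{1/4}\le Q\le k$, and suppose that $\cP\subset(Q,2Q]$.

{\rm(i)} We have
\[
Z(\cI,\cP)\ll\Big(\frac{Q}{\log k}\Big)^{1/2}\big(|\cI|+|\cP|\big).
\]

{\rm(ii)} If $Q\ge k^{1/2}$, then also
\[
Z(\cI,\cP)\ll\Big(\frac{k^2}{Q\log k}\Big)^{1/5}\big(|\cI|+|\cP|\big).
\]
\end{lemma}

\begin{proof}
We may assume that $\cI$ and $\cP$ are non-empty. It suffices to treat the case $|\cI|\le|\cP|$. Indeed, if $|\cI|>|\cP|$, we split $\cI$ into at most $2|\cI|/|\cP|$ sets of cardinality at most $|\cP|$ and add the bounds for these sets.

Put $D:=Z(\cI,\cP)/(|\cI|+|\cP|)$. The factors in front of $|\cI|+|\cP|$ in (i) and (ii) are both $\gg1$, so we may assume that $D\ge18$. We keep this value of $D$ and apply Lemma \ref{L_degree} to the incidence graph. After replacing $\cI$ and $\cP$ by non-empty subsets, we may assume that every element of either set is incident with at least $D$ elements of the other. Neither set is larger than the original $\cP$, so by Chebyshev's estimate,
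\begin{equation}\label{sizes}
|\cI|+|\cP|\ll\frac{Q}{\log Q}\ll\frac{Q}{\log k}.
\end{equation}

We prove (i). Fix $x\in\cI$. There are at least $D(D-1)$ pairs $(p,y)\in\cP\times\cI$ with $y\ne x$ such that $p$ is incident with both $x$ and $y$. A given $y$ occurs in at most three of these pairs, since $p\mid y-x$ and $p>k^{1/4}$. Hence $D(D-1)\le3|\cI|$, and (i) follows from \eqref{sizes}.

We now prove (ii). Put $H:=\lceil k/Q\rceil\le2k/Q$ and $U:=\lceil8H/D\rceil$. Normalize the $a_p$ so that $1\le a_p\le p$, and define
\[
W_p:=\{w\in\Z:\ a_p+pw\in\cI\}\subseteq\{0,1,\dots,H-1\}\qquad(p\in\cP).
\]
Then $D\le|W_p|\le H$, and therefore
\begin{equation}\label{U}
U\le\frac{9H}{D}\le\frac{18k}{QD}\le k^{1/2}.
\end{equation}
Further, $\sum_p|W_p|\ge D|\cI|$. So Lemma \ref{L_lower}, applied to each $W_p$, gives in total at least $D^2|\cI|/32$ tuples $(p,w,t,u,v)$ with
\[
p\in\cP,\qquad t\ge1,\qquad 0<u<v<U,\qquad w,\ w+ut,\ w+vt\in W_p .
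\]

For such a tuple, the numbers
\[
x:=a_p+pw,\qquad y:=x+put,\qquad z:=x+pvt
\]
form a solution of \eqref{relation}. For given $u$ and $v$, this solution determines the tuple. Indeed, $0<y-x<k$, so $p$ is the only prime greater than $k^{1/2}$ that divides $y-x$, and once $p$ is known, so are $t$ and $w$. By \eqref{U} we may apply Lemma \ref{L_upper} to each pair $(u,v)$, and we obtain
\[
\frac{D^2|\cI|}{32}\le\sum_{0<u<v<U}T(u,v)\le\frac{U^2}{D}\,|\cI|\big(|\cI|+|\cP|\big).
\]
Inserting \eqref{sizes} and \eqref{U}, we arrive at
\[
D^3\ll\frac{k^2}{Q^2D^2}\cdot\frac{Q}{\log k}.
\]
Thus $D^5\ll k^2/(Q\log k)$, which is (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_inc}]
The primes $p\le k^{1/4}$ contribute at most $k^{1/4}|\cI|$ incidences, and the primes $p>k$ contribute at most $|\cP|$. Both amounts are admissible in \eqref{2.3}.

We distribute the remaining primes over the intervals $(Q,2Q]$ with $Q=2^jk^{1/4}<k$, $j\ge0$. Put $Q_0:=k^{4/7}(\log k)^{3/7}$. Then $Q_0\ge k^{1/2}$ and
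\[
\Big(\frac{Q_0}{\log k}\Big)^{1/2}=\Big(\frac{k^2}{Q_0\log k}\Big)^{1/5}=\Big(\frac{k}{\log k}\Big)^{2/7}.
\]
We use part (i) of Lemma \ref{L_dyadic} for $Q\le Q_0$, and part (ii) for $Q>Q_0$. The resulting bounds decrease geometrically on both sides of $Q_0$, and their sum gives \eqref{2.3}.
\end{proof}

\section{Proofs of Theorems \ref{T_Grimm} and \ref{T_poly}}

Theorem \ref{T_inc} is useful only if many of the integers supplied by Hall's theorem have many distinct prime factors. We therefore have to exclude that they are mostly close to prime powers. As in \cite{RST}, this is done with linear forms in logarithms.

Let $f\in\Z[X]$ be irreducible in $\Z[X]$, of degree $d\ge1$ and with leading coefficient $a_0$. In this section the implied constants may depend on $f$. We assume that $n$ exceeds a sufficiently large effectively computable number depending only on $f$, and we put $\ell:=\log n$. Suppose that
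\begin{equation}\label{assumption}
\left\{\begin{array}{l}
1\le k\le\ell^4,\\[1mm]
\text{there are no distinct primes $p_1,\dots,p_k$ with $p_i\mid f(n+i)$ for all $i$.}
\end{array}\right.
\end{equation}
Our aim is a lower bound for $k$.

We have $|f(n+i)|>1$ for all $i$. Apply Lemma \ref{L_Hall} with $A_i$ the set of prime divisors of $f(n+i)$. This gives sets $\cI$ and $\cP$ with
\[
|\cP|=r\ge1,\qquad|\cI|=r+1 .
\]
As $f$ is primitive, the integers $i$ with $p\mid f(n+i)$ form at most $d$ residue classes modulo $p$. So $d$ applications of Theorem \ref{T_inc} yield
\begin{equation}\label{omega-upper}
\sum_{i\in\cI}\omega(f(n+i))\ll\Big(\frac{k}{\log k}\Big)^{2/7}r .
\end{equation}

Each $p\in\cP$ divides $f(n+i)$ and $f(n+j)$ for two distinct $i,j\in\cI$. Hence $p$ divides the resultant of $f(X)$ and $f(X+j-i)$. This resultant is non-zero because $f$ is irreducible, and it is the value at $j-i$ of a polynomial depending only on $f$. It follows that
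\begin{equation}\label{p-small}
\log p\ll\log\ell\qquad(p\in\cP).
\end{equation}

Let $\theta\in\C$ be a zero of $f$, let $K:=\Q(\theta)$, and put
\[
\beta_i:=a_0(n+i-\theta)\in O_K\qquad(i\in\cI).
\]
The norm of $\beta_i$ is $a_0^{d-1}f(n+i)$. Let $S_0$ be the set of prime ideals of $O_K$ dividing $a_0$. Let $S$ be the set of prime ideals outside $S_0$ that divide some $\beta_i$. An ideal from $S$ that divides $\beta_i$ lies above a prime divisor of $f(n+i)$. In particular, $|S|\le dr$.

For each $\fp\in S$, choose an index $i(\fp)\in\cI$ at which $\ord_\fp\beta_i$ is maximal. Define
\[
S_i:=\{\fp\in S:\ i(\fp)=i\}\quad(i\in\cI),\qquad
\cI_1:=\{i\in\cI:\ |S_i|\le2d-1\}.
\]
The sets $S_i$ are pairwise disjoint, so at most $r/2$ of them have $2d$ or more elements. Thus
\begin{equation}\label{I1}
|\cI_1|\ge\frac r2+1 .
\end{equation}

For $i\in\cI$ we write
\begin{equation}\label{factor}
\beta_iO_K=\fm_i\prod_{\fp\in S_0\cup S_i}\fp^{\ord_\fp\beta_i},
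\end{equation}
where the ideal $\fm_i$ is composed of prime ideals from $S\setminus S_i$. For such a prime ideal $\fp$, the power $\fp^{\ord_\fp\beta_i}$ divides the non-zero integer $\beta_i-\beta_{i(\fp)}=a_0(i-i(\fp))$, so its norm is at most $(|a_0|k)^d$. At most $d\,\omega(f(n+i))$ prime ideals divide $\fm_i$. Consequently,
\begin{equation}\label{m-omega}
\log N_K\fm_i\le d^2\,\omega(f(n+i))\log(|a_0|k).
\end{equation}

\begin{lemma}\label{L_many}
For all $i\in\cI_1$, with at most one exception, we have
\[
\omega(f(n+i))\gg\ell(\log\ell)^{-4d}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{L_units} (i), we can choose generators $\mu_i$ of $\fm_i^{h_K}$ and $\pi_\fp$ of $\fp^{h_K}$ with
\[
h(\mu_i)\ll1+\log N_K\fm_i,\qquad h(\pi_\fp)\ll\log N_K\fp .
\]
By \eqref{factor},
\[
\beta_i^{h_K}=\xi_i\mu_i\prod_{\fp\in S_0\cup S_i}\pi_\fp^{\ord_\fp\beta_i},
\]
where $\xi_i$ is a unit. Both $h(\beta_i)$ and $\log N_K(\beta_iO_K)$ are $\ll\ell$. Hence for $i\in\cI_1$, the exponents $\ord_\fp\beta_i$ and the height $h(\xi_i)$ are $\ll\ell$. By Lemma \ref{L_units} (ii), $\xi_i$ is a root of unity times a product of powers of the fundamental units, with exponents $\ll\ell$ in absolute value.

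Take distinct $i,j\in\cI_1$, and put
\[
\Omega:=\max\big(\omega(f(n+i)),\omega(f(n+j))\big)\ge1,\qquad
\Lambda:=(\beta_i/\beta_j)^{h_K}-1 .
\]
We have $\beta_i/\beta_j=1+(i-j)/(n+j-\theta)$. This number differs from $1$, but by at most $2k/n$. Since $n$ is large, it follows that
\[
0<|\Lambda|\le n^{-1/2}.
\]

On the other hand, $\Lambda+1$ is a product of a bounded number of powers of elements of $K^*$, with exponents $\ll\ell$ in absolute value. These elements are:
\begin{itemize}
\item $\mu_i/\mu_j$ times a root of unity, of height $\ll\Omega\log\ell$ by \eqref{m-omega};
\item the $\pi_\fp$ with $\fp\in S_i\cup S_j$, at most $4d-2$ in number, each of height $\ll\log\ell$ by \eqref{p-small};
\item the fundamental units and the $\pi_\fp$ with $\fp\in S_0$, of height $\ll1$.
\end{itemize}
Proposition \ref{P_Matveev} now gives
\[
\ell\ll\log\ell\cdot\Omega\log\ell\cdot(\log\ell)^{4d-2}=\Omega(\log\ell)^{4d}.
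\]
So of any two indices from $\cI_1$, at least one satisfies the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_poly}]
If $c_2$ is small enough, then \eqref{2.2} implies that $n$ is large and that $k\le\ell^4$. We may replace $f$ by a non-constant irreducible factor, since this does not increase the degree. If the assertion fails, then \eqref{assumption} holds. By \eqref{I1} and Lemma \ref{L_many}, the left-hand side of \eqref{omega-upper} is $\gg r\ell(\log\ell)^{-4d}$. Hence
\[
k\gg\ell^{7/2}(\log\ell)^{-14d}.
\]
This contradicts \eqref{2.2} when $c_2$ is sufficiently small.
\end{proof}

From now on $f=X$, so that $K=\Q$, $d=a_0=1$, and all constants are absolute. We continue to assume \eqref{assumption}. Every prime in $\cP$ divides two of the integers $n+i$, and so is less than $k$. Let $m_i$ be the positive generator of $\fm_i$. For $i\in\cI_1$, the set $S_i$ has at most one element, so \eqref{factor} says that
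\begin{equation}\label{rational}
n+i=m_i\qquad\text{or}\qquad n+i=m_iq_i^{e_i}\ \text{ with }q_i\in\cP,\ 1\le e_i\le2\ell .
\end{equation}
The primes $q_i$ belonging to different indices are distinct. Inequality \eqref{m-omega} becomes
\begin{equation}\label{m-omega-2}
\log m_i\le\omega(n+i)\log k .
\end{equation}

To sharpen Lemma \ref{L_many}, we look for two indices with equal exponents $e_i$ and nearly equal primes $q_i$. For this we need to know that there are enough indices.

\begin{lemma}\label{L_r}
We have $r\ge\ell^{3/2}$.
\end{lemma}

\begin{proof}
By \eqref{I1} and Lemma \ref{L_many}, at least $r/2$ indices $i\in\cI$ satisfy $\omega(n+i)\ge\ell^{7/8}$. In particular $r\ge\ell^{7/8}$, so we can select $t:=\lfloor\ell^{3/4}\rfloor$ such indices. Two of the corresponding integers $n+i$ have at most $\log k/\log2\le6\log\ell$ prime divisors in common. Hence
\[
r\ge t\ell^{7/8}-6\binom t2\log\ell\ge\ell^{3/2}.\qedhere
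\]
\end{proof}

\begin{lemma}\label{L_sharp}
Put $\eta:=1/(50c_5)$. Then at most $\ell^{4/3}$ indices $i\in\cI_1$ satisfy $m_i\le n^\eta$.
\end{lemma}

\begin{proof}
Suppose that there are more. Each of them falls under the second case of \eqref{rational}. The pair $(e_i,\lfloor\ell^{1/4}\log q_i\rfloor)$ takes at most
\[
2\ell\,(4\ell^{1/4}\log\ell+1)<\ell^{4/3}
\]
values. So two of these indices, say $i$ and $j$, satisfy
\[
e_i=e_j=:b,\qquad q_i>q_j,\qquad\log(q_i/q_j)\le\ell^{-1/4}.
\]
Put $\alpha_1:=q_i/q_j$ and $\alpha_2:=m_j/m_i$. Since $q_j<k$, we have
\begin{equation}\label{alpha1}
\ell^{-4}\le k^{-1}\le\log\alpha_1\le\ell^{-1/4}.
\end{equation}
The linear form
\[
\Lambda:=b\log\alpha_1-\log\alpha_2=\log\frac{n+i}{n+j}
\]
satisfies
\begin{equation}\label{Lambda}
0<|\Lambda|\le\ell^4/n .
\end{equation}
From \eqref{alpha1}, \eqref{Lambda} and $1\le b\le2\ell$ we get
\begin{equation}\label{alpha2}
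0<\log\alpha_2\le3\ell^{3/4}.
\end{equation}

The numbers $\alpha_1,\alpha_2$ are multiplicatively independent. Otherwise, since $\alpha_1$ is a quotient of two distinct primes, $\alpha_2$ would be an integral power of $\alpha_1$. Then $\Lambda$ would be a non-zero integral multiple of $\log\alpha_1$, contrary to \eqref{alpha1} and \eqref{Lambda}.

We apply Proposition \ref{P_LMN} with
\[
b_1=b,\qquad b_2=1,\qquad A_1=\ell^4,\qquad A_2=n^\eta .
\]
By \eqref{alpha1} and \eqref{alpha2},
\[
15\le\ell^{1/5}\le E\le1+4\ell^4\log\ell\le\ell^6=\min(A_1,A_2)^{3/2}.
\]
Moreover, $b/\log A_2+1/\log A_1\le2/\eta+1\le E$, so that $B=E$. It follows that
\[
\log|\Lambda|\ge-c_5\,\frac{4\log\ell\cdot\eta\ell}{\log E}\ge-20c_5\eta\ell=-\frac25\log n .
\]
This contradicts \eqref{Lambda}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{T_Grimm}]
By \eqref{I1} and Lemmas \ref{L_r} and \ref{L_sharp}, at least $r/2-\ell^{4/3}\ge r/4$ indices $i\in\cI$ satisfy $m_i>n^\eta$. For each of them, \eqref{m-omega-2} gives $\omega(n+i)>\eta\ell/\log k$. Comparing this with \eqref{omega-upper}, we obtain
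\[
\frac{\ell}{\log k}\ll\Big(\frac{k}{\log k}\Big)^{2/7}.
\]
Since $\log k\le4\log\ell$, this implies
\[
k\gg\frac{\ell^{7/2}}{(\log k)^{5/2}}\gg\frac{\ell^{7/2}}{(\log\ell)^{5/2}}.
\]
Now either $g(n)+1>\ell^4$, or \eqref{assumption} holds with $k=g(n)+1$. In both cases we get \eqref{2.1} for all large $n$. Since $g(n)\ge1$, we can decrease $c_1$ so that \eqref{2.1} holds for all $n\ge3$.
\end{proof}

\end{document}
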